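\documentclass[preprint,nofootinbib,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Im{{\rm Im}\,}
\def\Wr{{\rm Wr}}

\begin{document}

\title{Determination of Pulsed Electric Fields from the Schwinger Pair Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how much of a pulsed electric field is recorded in the momentum spectrum of the pairs that it produces, in scalar and in spinor quantum electrodynamics (QED). The fields are homogeneous, of fixed direction, smooth and exponentially decaying. We prove that the spectrum on any momentum set of positive measure determines a pulse with nonzero net impulse up to a time translation. An analytic pulse with zero impulse is determined, among all such fields, up to translation and time reversal. Analyticity cannot be dropped: we construct arbitrarily many inequivalent pulses of finite duration with exactly the same spectrum. It follows that every nonzero pulse produces pairs at almost every momentum and that, in the two classes where uniqueness holds, the longitudinal spectrum is mirror symmetric only if the field is even in time.
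\end{abstract}

\maketitle

\section{Introduction}

Pair production from the vacuum by an electric field \cite{Schwinger} depends sensitively on the time profile of the field, and this dependence has been studied intensively in connection with strong lasers (for a review, see Ref.~\cite{Review}). The direct problem is to compute the momentum spectrum of pairs from the field. It has been treated by the WKB method \cite{BI}, worldline instantons \cite{DS} and kinetic equations \cite{KME}. The spectrum carries signatures of the carrier phase \cite{HADG}, of interference between turning points \cite{DD} and of the delays in a pulse train \cite{AD}.

Kim, Lee and Ruffini \cite{KLR} computed the spectra in scalar QED for six profiles: (i) the Sauter field, (ii) the Gaussian field, (iii) an oscillating Gaussian potential, (iv) two Sauter fields of opposite polarity, (v) the inverse square potential and (vi) the solitonic potential. They found that the structure of the spectrum depends on the configuration. It is symmetric for the even fields (i) and (ii), and one sign of momentum dominates for (iv). The tuned mode of (vi) ends up empty. These findings leave open how much of a general pulse is retained in its spectrum.

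Hebenstreit \cite{Heb} approached this inverse problem numerically by optimal control. He proposed the spectrum as a tomograph of the laser pulse, and cautioned that the reconstruction might not be unique. The difficulty is that the spectrum gives only the modulus of a reflection coefficient, whereas inverse scattering needs the phase and the bound-state data as well. At a single longitudinal momentum uniqueness does fail, as the solitonic fields show \cite{KS,AFGKS}. Phaseless inverse scattering in one dimension is known to be solvable with additional information on the potential or with additional measurements \cite{Phaseless}, and the missing phase has recently been discussed for cosmological particle production \cite{Cosmo}. We know of no uniqueness theorem for the pair spectrum.

Our purpose is to prove one. We absorb the charge into the field, fix the mass $m\ge0$ and the spin ($0$ or $1/2$), and neglect back-reaction. A \emph{pulse} is a real smooth function with
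\begin{equation}
|d^jE/dt^j|\le C_j\,e^{-2\gamma|t|}\qquad(j=0,1,2,\dots)
\end{equation}
for some $\gamma>0$. Every smooth field of finite duration is a pulse. A pulse is \emph{analytic} if it extends holomorphically to a strip around the real axis and decays exponentially there. Its \emph{impulse} is $\int E\,dt$, and its \emph{spectrum} $N({\bf p})$ is the final mean number of pairs in the mode with final momentum ${\bf p}\in\mathbb R^3$.

\begin{theorem}\label{T1}
Suppose that the spectra of two pulses $E$ and $\tilde E$ agree on a set of momenta of positive measure. Then their impulses are equal, and the following hold.

(a) If the impulse is nonzero, then $\tilde E(t)=E(t-t_0)$ for some $t_0$.

(b) If the impulse is zero and $E$ is analytic, then $\tilde E(t)=E(t-t_0)$ or $\tilde E(t)=-E(t_0-t)$ for some $t_0$.
\end{theorem}

The transformations in (a) and (b) do preserve the spectrum, so these conclusions cannot be sharpened. Nor can analyticity be omitted from (b).

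\begin{theorem}\label{T2}
For every $n$ there are $2^n$ pulses of finite duration and zero impulse, no two of them related by translation or reversal, whose spectra coincide at all momenta, for every mass and for both spins.
\end{theorem}

Part (a) covers the fields (i) and (ii), and indeed every mono-polarity pulse. Part (b) covers (iii), (iv) and (vi). The potential (v) decays only as a power and is not covered.

Theorem~\ref{T1} also turns two observations of Ref.~\cite{KLR} into general statements.

\begin{corollary}\label{C}
(a) Every nonzero pulse produces pairs at almost every momentum.

(b) Let a pulse have nonzero impulse or be analytic. Its spectrum is mirror symmetric about the longitudinal momentum $p=\frac12\int E\,dt$ if and only if $E$ is even about some instant.
\end{corollary}

That the total yield can never vanish has been argued before (see Ref.~\cite{AFGKS} and references therein), and a related theorem for compactly supported potentials with a variable coupling is due to Killip and Sims \cite{KillipSims}. The ``if'' part of (b) is in Ref.~\cite{KLR}.

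The paper is arranged as follows. In Sec.~II we express the spectrum through a Jost function of two complex variables. In Sec.~III we show that the Jost functions of two pulses with the same spectrum differ only by an exponential and a rational factor. In Sec.~IV we use transfer matrices to obtain the symmetries of the spectrum and Theorem~\ref{T2}. Pulses with and without net impulse are treated in Secs.~V and VI, and Sec.~VII discusses the results and their limits.

\section{Jost Function Approach}

We write $E=-\dot A$ and choose the gauge $A(\pm\infty)=\pm a$, so that the impulse is $-2a$. A mode with canonical longitudinal momentum $k$ has the final momentum $p=k-a$. With $\lambda=m^2+{\bf k}_\perp^2$ it obeys
\begin{equation}\label{mode}
\ddot\phi+\bigl[(k-A)^2+\lambda+i\sigma\dot A\bigr]\phi=0 .
\end{equation}
For scalars $\sigma=0$. For spinors $\sigma=1$, and $\phi$ is the lower component of the two-level system
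\begin{equation}\label{dirac}
i\dot\psi=\bigl[(k-A)\tau_3+\sqrt\lambda\,\tau_1\bigr]\psi
\end{equation}
to which the Dirac equation reduces for each spin state. Here $\tau_j$ are the Pauli matrices. For $\lambda>0$ the component $\phi$ determines $\psi$. We put $\eta=1-2\sigma$.

The initial and final frequencies $u$ and $v$ satisfy
\begin{equation}
u^2=(k+a)^2+\lambda,\qquad v^2=(k-a)^2+\lambda .
\end{equation}
The Jost solutions are defined by $f_-(t;u)\sim e^{-iut}$ as $t\to-\infty$ and $f_+(t;v)\sim e^{ivt}$ as $t\to+\infty$. The second one solves
\begin{equation}\label{volt}
e^{-ivt}f_+(t)=1-\int_t^\infty\frac{e^{2iv(s-t)}-1}{2iv}\,U(s)\,e^{-ivs}f_+(s)\,ds ,
\end{equation}
where $U=(k-A)^2-(k-a)^2+i\sigma\dot A=O(e^{-2\gamma s})$. Iteration shows that $f_+$ is holomorphic for $k\in\mathbb C$ and $\Im v>-\gamma$. Likewise $f_-$ is holomorphic for $k\in\mathbb C$ and $\Im u>-\gamma$. Suppressing $k$, we define the Jost function
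\begin{equation}
F(u,v)=\Wr[f_-(u),f_+(v)]=f_-\dot f_+-\dot f_-f_+ .
\end{equation}

For physical momenta, let $M$ be the matrix expressing the in-modes $f_-(u),f_-(-u)$ through the out-modes $f_+(-v),f_+(v)$. Taking Wronskians gives
\[
M_{11}=\frac{F(u,v)}{2iv},\qquad M_{22}=-\frac{F(-u,-v)}{2iv},\qquad \det M=\frac uv .
\]
The ratio $M_{11}M_{22}/\det M$ does not depend on the normalization of the modes. For normalized modes $M$ lies in $U(1,1)$ or $U(2)$, and the ratio equals $1+\eta N$. Hence, for both spins,
\begin{equation}\label{N}
1+\eta N=\frac{F(u,v)\,F(-u,-v)}{4uv}.
\end{equation}
The value of $\det M$ also gives
\begin{equation}\label{det}
F(u,v)F(-u,-v)-F(-u,v)F(u,-v)=4uv .
\end{equation}
By Eq.~(\ref{N}), $N$ is real-analytic in $(p,\lambda)$ for $\lambda>0$. Two spectra that agree on a set of positive measure therefore agree for all real $p$ and all $\lambda>0$.

For $a\neq0$ the number of scalar Minkowski pairs used in Ref.~\cite{KLR} keeps oscillating after the pulse. Its time average $\bar N$ satisfies $1+2\bar N=(1+2N)(u^2+v^2)/(2uv)$, so for a given impulse it carries the same information as $N$.

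We shall use the coordinates $(\omega,x)$ defined by
\begin{equation}
k=x\omega,\qquad u=\omega+ax,\qquad v=\omega-ax,\qquad \lambda=(\omega^2-a^2)(1-x^2).
\end{equation}
In these coordinates the Jost function, written $F[\omega,x]$, is holomorphic on the convex domain ${\cal U}=\{\Im(\omega\pm ax)>-\gamma\}$. The mode equation becomes
\begin{equation}\label{pencil}
\ddot\phi+\bigl[(\omega-xA)^2+(1-x^2)(A^2-a^2)+i\sigma\dot A\bigr]\phi=0 .
\end{equation}
Let $\Phi_\pm$ be the primitives of $A$ with $\Phi_\pm(t)\mp at\to0$ as $t\to\pm\infty$. Their difference $L=\Phi_+-\Phi_-$ is a constant.

\begin{lemma}\label{L1}
Write $f_\pm=e^{\pm i(\omega t-x\Phi_\pm)}g_\pm$. Fix $t$, and let $\omega\to\infty$ with $x$ bounded, $\Im u\ge0$ and $\Im v\ge0$. Then, uniformly,
\begin{equation}\label{asym}
g_\pm\simeq1+\sum_{n\ge1}c_n^\pm(t,x)\,\omega^{-n},\qquad
F\simeq2i\omega\,e^{-ixL}\Bigl(1+\sum_{n\ge1}b_n(x)\,\omega^{-n}\Bigr),
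\end{equation}
where $c_n^\pm$ and $b_n$ are polynomials in $x$.
\end{lemma}

\noindent\emph{Proof.} The function $g=g_+$ satisfies $2i\omega\dot g+{\cal L}g=0$, where
\[
{\cal L}g=\ddot g-2ixA\dot g+wg,\qquad w=(1-x^2)(A^2-a^2)+i(\sigma-x)\dot A .
\]
Put $c_0=1$ and $c_{n+1}=(2i)^{-1}\int_t^\infty{\cal L}c_n\,ds$. These are polynomials in $x$, and $w$ and ${\cal L}c_n$ decay exponentially at $+\infty$. The remainder $r=g-\sum_{n\le l}c_n\omega^{-n}$ vanishes at $+\infty$ together with $\dot r$, so that
\[
\dot r(t)=\int_t^\infty e^{2i\int_t^s(\omega-xA)}\bigl[wr+\omega^{-l}{\cal L}c_l\bigr](s)\,ds .
\]
The exponential is bounded, because $\omega-xA=v-x(A-a)$ and $\Im v\ge0$. Gronwall's inequality gives $r,\dot r=O(\omega^{-l})$ for every $l$. The same argument applies to $g_-$, and the Wronskian gives the expansion of $F$. $\square$

In particular, $N\to0$ as $\lambda\to\infty$ at fixed $p$.

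\section{Master Relation for Two Pulses}

From now on $E$ and $\tilde E$ have the same spectrum, and a tilde marks the quantities of $\tilde E$. We use a common $\gamma$ for both.

We first show that $\tilde a=a$. Suppose not, and label the pulses so that $a\neq0$. Take $p=-2a$. For the second pulse both frequencies are positive at $\lambda=0$, so by Eq.~(\ref{N}) its spectrum is analytic in $\lambda$ near $0$. For the first pulse $u=\sqrt\lambda$ and $v=\sqrt{4a^2+u^2}$, and the right side of Eq.~(\ref{N}) is a function $G(u)$, meromorphic near $u=0$. Equality of the spectra makes $G$ even. But Eq.~(\ref{det}) says that $G(u)+G(-u)=1$. Thus $1+\eta N=1/2$ for all $\lambda>0$, which contradicts $N\to0$.

The next step uses Kronecker's criterion for rationality, with a parameter.

\begin{lemma}\label{L2}
Suppose that, for each real $s$, $G(z,s)$ is a rational function of $z$ with Laurent series $\sum_{n\ge n_0}d_n(s)z^{-n}$ at infinity, and that each $d_n$ is a polynomial. Then $G$ is a rational function of $(z,s)$.
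\end{lemma}

\noindent\emph{Proof.} For each $s$ the Hankel matrix $(d_{i+j-1}(s))_{i,j\ge1}$ has finite rank. Some bound $l$ on the rank therefore holds for infinitely many $s$. The minors of size $l+1$ are polynomials in $s$, so they vanish identically. Hence there are polynomials $e_0(s),\dots,e_l(s)$, not all zero, with $\sum_je_jd_{i+j}=0$ for all $i\ge1$. The product of $G$ and $\sum_je_j(s)z^j$ then has no negative powers of $z$, and is a polynomial in $(z,s)$. $\square$

The real region $\omega>|a|$, $|x|<1$ has $\lambda>0$. Equation~(\ref{N}) and analytic continuation thus give
\begin{equation}\label{modulus}
\tilde F[\omega,x]\,\tilde F[-\omega,-x]=F[\omega,x]\,F[-\omega,-x]
\end{equation}
on ${\cal U}\cap(-{\cal U})$. Define $R=e^{ix(\tilde L-L)}\tilde F/F$, and fix a real $x$. Then $R$ is meromorphic for $\Im\omega>-\gamma$. By Eq.~(\ref{modulus}), the formula $R[\omega,x]=1/R[-\omega,-x]$ continues it to the whole $\omega$ plane. Lemma~\ref{L1} shows that $R\to1$ at infinity in both half planes, so $R$ is rational in $\omega$. The same lemma shows that its Laurent coefficients are polynomials in $x$. Lemma~\ref{L2} now yields the master relation
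\begin{equation}\label{master}
\tilde F=e^{-ix(\tilde L-L)}R\,F\quad\mbox{on }{\cal U},\qquad R[\omega,x]\,R[-\omega,-x]=1,
\end{equation}
where $R$ is a \emph{rational function of both variables} and tends to $1$ as $\omega\to\infty$ at fixed real $x$. The unknown phase has been reduced to finitely many parameters.

\section{Scattering Picture}\label{scat}

In normalized bases of initial and final modes the transfer matrix has the form
\[
M=\begin{pmatrix}\alpha&\beta'\\ \beta&\alpha'\end{pmatrix},\qquad N=|\beta|^2=|\beta'|^2 .
\]
A time translation changes only phases. The map $(A,k)\to(-A,-k)$ leaves the scalar equation unchanged and conjugates Eq.~(\ref{dirac}) by $\tau_1$, so it preserves $N$.

Consider next the reversal $A(t)\to A(-t)$. For scalars it inverts the evolution and exchanges positive and negative frequencies, so that $M\to\tau_1M^{-1}\tau_1$ with $\det M=1$. For spinors the Hamiltonian is real and symmetric, so that $M\to M^T$ in real eigenbases. In both cases the reversed pulse has the matrix
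\begin{equation}\label{rev}
M^{\rm rev}=\begin{pmatrix}\alpha&-\eta\beta\\-\eta\beta'&\alpha'\end{pmatrix},
\end{equation}
and hence the same $N$ at the same $k$. For $a=0$ this is the second symmetry in Theorem~\ref{T1}(b). Combining the two maps, we see that $E(-t)$ has the same impulse as $E(t)$ and the spectrum reflected by $k\to-k$.

Now call a smooth potential supported in a given finite interval a \emph{block}. For blocks of equal length write $X\sim Y$ if, at each momentum, their transfer matrices across the interval are conjugate by an invertible diagonal matrix. Such a conjugation preserves $\alpha\alpha'/\det M=1+\eta N$, so equivalent blocks have the same spectrum. The relation has two properties.

First, $X\sim X^{\rm rev}$. If $\beta\neq0$, then Eq.~(\ref{rev}) equals $ZMZ^{-1}$ with $Z={\rm diag}(-\eta\beta/\beta',1)$. If $\beta=0$, the two matrices are equal.

Second, let $[X;\ell_1,\ell_2]$ be the train of three copies of $X$ separated by field-free gaps of lengths $\ell_1$ and $\ell_2$. Free evolution is diagonal and commutes with $Z$, so $X\sim Y$ implies $[X;\ell_1,\ell_2]\sim[Y;\ell_1,\ell_2]$.

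Together these give
\begin{equation}\label{swap}
[X;\ell_1,\ell_2]\sim[X;\ell_1,\ell_2]^{\rm rev}=[X^{\rm rev};\ell_2,\ell_1]\sim[X;\ell_2,\ell_1].
\end{equation}
Thus the two delays can be exchanged, without reversing the blocks, and the spectrum is exactly unchanged.

To prove Theorem~\ref{T2}, take a smooth function $B$ that is positive on $(0,1)$, zero elsewhere, and not symmetric about $1/2$. For $\varepsilon\in\{\pm1\}^n$ put
\begin{equation}
A_\varepsilon(t)=\sum_{d\in\{0,1,3\}^n}B\Bigl(t-\sum_{j=1}^n\varepsilon_jd_j10^j\Bigr).
\end{equation}
Each $A_\varepsilon$ is a train of three copies of a potential of level $n-1$, whose length is less than $4\cdot10^{n-1}$. The sign $\varepsilon_n$ fixes the order of the two unequal gaps. By induction, using the second property and Eq.~(\ref{swap}), all the $A_\varepsilon$ have the same spectrum. The order of the gaps at each level determines $\varepsilon$, so no two are translates. None is the reversal of another, because reversal would turn each copy of $B$ into its mirror image. This proves Theorem~\ref{T2}.

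The construction is a nonlinear counterpart of the homometric sets $U+V$ and $U-V$ of crystallography \cite{RS}. It is also akin to the coincidences among traces of words in two matrices \cite{Horowitz}.

\section{Pulses with Net Impulse}\label{net}

Let $a\ne0$. Delaying a pulse by $t_0$ changes $L$ by $2at_0$, so after translating $\tilde E$ we may assume that $\tilde L=L$. Then
\begin{equation}
\Delta(t)=\tilde\Phi_+-\Phi_+=\tilde\Phi_--\Phi_-,\qquad\dot\Delta=\tilde A-A ,
\end{equation}
and we must show that $\Delta=0$. We build a Darboux-type map between the two mode equations by comparing their Jost solutions, as is customary in inverse spectral theory. We then show that this map is rational in the momenta.

\subsection{The map between solutions}

Since $a\neq0$, the frequencies $(u,v)$ are independent linear coordinates on ${\cal U}$, with $k=(u^2-v^2)/4a$. The master relation reads $\tilde F=RF$ with $R(u,v)R(-u,-v)=1$. We can write
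\begin{equation}
R(u,v)=\frac{Q(u,v)}{Q(-u,-v)}
\end{equation}
with a polynomial $Q\not\equiv0$. Indeed, the nonzero rational function $1+R$ has this property, and its denominator can be cleared by a polynomial invariant under $(u,v)\to(-u,-v)$. Define
\begin{eqnarray}
\rho_-&=&Q(-u,-v)\,Q(-u,v),\qquad\rho_+=Q(-u,-v)\,Q(u,-v),\nonumber\\
\Pi&=&Q(u,v)\,Q(-u,v)\,Q(u,-v)\,Q(-u,-v).
\end{eqnarray}
Then $\rho_-$ is even in $v$, $\rho_+$ is even in $u$, $\Pi$ is even in both, and
\begin{equation}
\rho_-\rho_+R=\Pi,\qquad\rho_+(u,v)\,\rho_+(u,-v)=\Pi .
\end{equation}
The rescaled solutions $\hat f_\pm=\rho_\pm\tilde f_\pm$ of the second mode equation therefore satisfy, for real $u,v$ and all choices of sign,
\begin{eqnarray}
\Wr[\hat f_-(\pm u),\hat f_+(\pm v)]&=&\Pi\,\Wr[f_-(\pm u),f_+(\pm v)],\nonumber\\
\Wr[\hat f_+(v),\hat f_+(-v)]&=&\Pi\,\Wr[f_+(v),f_+(-v)].
\end{eqnarray}

For generic real $(u,v)$, let ${\cal D}$ be the linear map between the two solution spaces that sends $f_+(\pm v)$ to $\hat f_+(\pm v)$. It multiplies Wronskians by $\Pi$. Hence ${\cal D}f_-(\pm u)$ and $\hat f_-(\pm u)$ have the same Wronskians with a basis, and they are equal.

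Fix a time $t$. The value of ${\cal D}\phi$ at $t$ is a linear combination of $\phi(t)$ and $\dot\phi(t)$. Evaluating it on $f_-(u)$ and $f_+(v)$, we find for the coefficient of $\dot\phi(t)$
\begin{equation}\label{chi}
\chi=\frac{f_-\hat f_+-f_+\hat f_-}{F}
=\frac{\rho_+e^{-ix\Delta}\,g_-\tilde g_+-\rho_-e^{ix\Delta}\,g_+\tilde g_-}{e^{ixL}F}.
\end{equation}
Any of the four choices of sign gives the same coefficient, so $\chi$ is even in $u$ and in $v$. Equation~(\ref{chi}) is meromorphic on ${\cal U}=\{\Im u,\Im v>-\gamma\}$, and the two symmetries persist under analytic continuation. Thus $\chi$ extends to a meromorphic function of $(u^2,v^2)\in\mathbb C^2$, or equivalently of $(k,\lambda)\in\mathbb C^2$.

\subsection{Two limits of high energy}

First fix a real $k$, so that $x=k/\omega$ and $\lambda=(\omega^2-a^2)(1-k^2/\omega^2)$. Every large complex $\lambda$ comes from a large $\omega$ with $\Im\omega\ge0$. For such $\omega$ the frequencies $\omega\pm ak/\omega$ have nonnegative imaginary parts. By Lemma~\ref{L1} and Eq.~(\ref{chi}), $\chi$ then has an asymptotic expansion in descending powers of $\omega$ whose coefficients are polynomials in $k$.

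In particular $\chi$ is a meromorphic function of $\lambda\in\mathbb C$ with polynomial growth. It is therefore rational in $\lambda$, and hence in $\omega$. By Lemma~\ref{L2} and analytic continuation, $\chi$ is a rational function of $(\omega,k)$, and so of $(\omega,x)$.

Next fix a real $x$ and let $\omega\to i\infty$. Let $l$ be the larger of the degrees of $\rho_\pm$ in $\omega$. The coefficients $r_\pm(x)$ of $\omega^l$ in $\rho_\pm$ are polynomials, not both zero. Equation~(\ref{chi}) gives
\begin{equation}\label{limit}
\lim_{\omega\to i\infty}2i\,\omega^{1-l}\chi=r_+(x)\,e^{-ix\Delta(t)}-r_-(x)\,e^{ix\Delta(t)} .
\end{equation}
Because $\chi$ is rational in $(\omega,x)$, the left side agrees with a rational function of $x$ at all but finitely many real $x$. If $\Delta(t)\neq0$, the right side is an entire function that grows exponentially in an imaginary direction, which is impossible. Hence $\Delta(t)=0$ for every $t$, and $\tilde A=A$. This proves Theorem~\ref{T1}(a).

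\section{Pulses without Net Impulse}\label{zero}

Let $a=0$, so that $u=v=\omega$, and let $E$ be analytic. We first show that $\tilde A$ is analytic too. The master relation then matches the bound states of the two mode equations, and these determine the potential near an extremum.

\subsection{Analyticity of the second pulse}

\emph{Scalars.} Fix a real $k$. For real $\omega$ we have $N=|\Wr[f_-(\omega),f_+(-\omega)]|^2/4\omega^2$. Equation~(\ref{volt}) and its analogue for $f_-$ hold along horizontal lines in the strip of analyticity. Both solutions are $O(e^{-i\omega t})$ there, with derivatives $O(\omega e^{-i\omega t})$. Evaluating the Wronskian at a point $t=-i\delta$ of the strip gives $N=O(e^{-4\delta\omega})$ as $\omega\to+\infty$. Consequently the reflection coefficient $\tilde r$ of the real potential $\tilde V=2k\tilde A-\tilde A^2$, which has $|\tilde r|^2=N/(1+N)$, decays exponentially in $|\omega|$.

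We use Marchenko's theorem \cite{Marchenko}. A real potential with $\int(1+|t|)|\tilde V|\,dt<\infty$ is given by $\tilde V(t)=-\partial_tK(t,0)$, where
\begin{eqnarray}
&&K(t,s)+\Omega(t+s)+\int_0^\infty\Omega(t+s+s')\,K(t,s')\,ds'=0,\nonumber\\
&&\Omega(s)=\frac1\pi\int\tilde r(\omega)\,e^{2i\omega s}\,d\omega+\sum_jC_j\,e^{-2\kappa_js}.\label{march}
\end{eqnarray}
The sum over bound states is finite, and the operator acting on $K(t,\cdot)$ is invertible on $L^2(0,\infty)$ for each real $t$.

Since $\tilde r$ decays exponentially, this operator and the vector $\Omega(t+\cdot)$ depend holomorphically on $t$ near the real axis. So $K(t,\cdot)$ is real-analytic in $t$ with values in $L^2$. Equation~(\ref{march}) at $s=0$ then shows that $\tilde V$ is real-analytic. Subtracting the results for two values of $k$, we see that $\tilde A$ is real-analytic.

\emph{Spinors.} In the eigenbasis of the free Hamiltonian, Eq.~(\ref{dirac}) has the Hamiltonian $(\omega-xA)\tau_3+(\sqrt\lambda/\omega)A\,\tau_1$. The off-diagonal term is integrable in time, so its Dyson series converges. For $k\neq0$ it gives
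\begin{equation}
\lim_{\lambda\to0}\frac N\lambda=\frac1{k^2}\Bigl|\int A\,e^{-2i\Phi_-}e^{2ikt}\,dt\Bigr|^2 .
\end{equation}
For the analytic pulse this Fourier transform decays exponentially in $k$, and hence it does so for the other pulse. Thus $\tilde A\zeta$, where $\zeta=e^{-2i\tilde\Phi_-}$, is bounded and holomorphic in a strip. Since $\dot\zeta=-2i\tilde A\zeta$ and $|\zeta|=1$ on the real axis, $\zeta$ is holomorphic with $|\zeta|\ge1/2$ in a thinner strip. There $\tilde A$ is bounded and holomorphic.

From here on the two pulses play the same role.

\subsection{Bound states at large momentum}

We may assume that the potentials are not both zero. After applying $(A,k)\to(-A,-k)$ to both if necessary, the smaller of their infima is a number $y_*<0$.

Put $k=1/(2h^2)$ and $y=h^2\omega^2$. The zeros of $F$ with $\Im\omega>0$ correspond to the eigenvalues $y\notin[0,\infty)$ of
\begin{equation}
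H=H_0-i\sigma h^2\dot A,\qquad H_0=-h^2\frac{d^2}{dt^2}+A-h^2A^2 .
\end{equation}
By Eq.~(\ref{master}), the zeros of $F$ and $\tilde F$ coincide away from an algebraic curve in the $(\omega,k)$ plane. Along each of the finitely many branches of this curve, $\omega^2/2k$ has a finite or infinite limit as $k\to+\infty$. Call these limits \emph{exceptional}. Every $y_0<0$ that is not exceptional has a complex neighborhood in which $H$ and $\tilde H$ have the same eigenvalues for all small $h$.

By analyticity each potential takes the value $y_*$ at finitely many points, possibly none. Choose a short interval $Y=(y_*,y_1)$ with $y_1<0$. For $y\in Y$, each component of $\{A\le y\}$ or $\{\tilde A\le y\}$ is then an interval containing one such point and no other critical point. We call these components \emph{wells}. For a well $[t_-(y),t_+(y)]$ of $A$ define
\begin{eqnarray}
S(y)&=&\int_{t_-}^{t_+}\sqrt{y-A}\,dt,\qquad J(y)=\int_{t_-}^{t_+}\frac{\ddot A\,dt}{\sqrt{y-A}},\nonumber\\
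T(y)&=&\frac12\int_{t_-}^{t_+}\frac{A^2\,dt}{\sqrt{y-A}}-\frac1{24}J'(y),
\end{eqnarray}
and similarly for the wells of $\tilde A$. These functions are real-analytic on $Y$, since they can be written as contour integrals around the well.

We use the Bohr--Sommerfeld rule to second order \cite{HR,CdV1,CdV2}, in the following form. On any compact subinterval of $Y$, every eigenvalue of $H_0$ lies within $O(h^3)$ of a solution $y$ of
\begin{equation}\label{BS}
S(y)+h^2T(y)=\pi h\,(n+\tfrac12)
\end{equation}
for some well and some integer $n$. Conversely, every such solution lies within $O(h^3)$ of an eigenvalue.

The same statement holds for the spinor operator $H$. To see this, shift $t\to t+ih^2$. The coefficients of the equation are bounded in a strip, so Gronwall's inequality in the vertical direction shows that the shift preserves square integrable solutions. Since $A(t+ih^2)=A+ih^2\dot A+O(h^4)$, the shifted operator differs from $H_0$ by $O(h^4)$ in norm. Its spectrum therefore lies in an $O(h^4)$ neighborhood of that of the self-adjoint $H_0$. Each component of this neighborhood below a fixed negative level contains as many eigenvalues of the one operator as of the other \cite{Kato}. There are $O(h^{-1})$ such eigenvalues, so the components have diameter $O(h^3)$, as required.

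\subsection{Matching one well}

Fix $y_0\in Y$, not exceptional, and evaluate all actions at $y_0$. Among the wells of both potentials choose one with the largest $S$. By symmetry we may suppose that it belongs to $A$. For each large $n$, Eq.~(\ref{BS}) at $y=y_0$ has a solution $h=h_n\sim S/(\pi n)$.

Then $H$, and hence $\tilde H$, has an eigenvalue within $O(h^3)$ of $y_0$. So for some well $j$ of $\tilde A$ and some integer $n'$, both depending on $n$,
\[
\tilde S_j+h^2\tilde T_j=\pi h\,(n'+\tfrac12)+O(h^3).
\]
Put $\theta_j=\tilde S_j/S\in(0,1]$, and subtract $\theta_j$ times Eq.~(\ref{BS}). This gives
\begin{equation}\label{arith}
(2n'+1)-\theta_j(2n+1)=\frac{2h}\pi\,(\tilde T_j-\theta_jT)+O(h^2).
\end{equation}

The right side tends to zero. By Weyl's equidistribution theorem, an irrational $\theta_j$ can occur only for a set of $n$ of density zero. Let $q$ be a common denominator of the rational $\theta_j$. The multiples of $q$ have positive density, so one rational $\theta_j$ occurs for infinitely many $n$ divisible by $q$.

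For these $n$ the left side of Eq.~(\ref{arith}) is a multiple of $1/q$, and so it eventually vanishes. Since $2n+1$ is prime to $q$, the number $\theta_j$ is an integer, and hence $\theta_j=1$. The right side then gives $\tilde T_j=T$.

Thus, at all but finitely many $y_0\in Y$, some well of $A$ and some well of $\tilde A$ have the same $S$ and $T$. There are finitely many pairs of wells and the actions are analytic. Hence one pair has the same $S$ and $T$ on all of $Y$.

\subsection{Shape of the well}

The recovery of a single well from its two actions is due to Gurarie \cite{Gurarie} and Colin de Verdi\`ere \cite{CdV2}. We repeat it to include the term $A^2$. With $\nu_\pm(z)=|\dot A(t_\pm(z))|$ we have
\begin{equation}
2S'(y)=\int_{y_*}^y\frac{\nu_+^{-1}+\nu_-^{-1}}{\sqrt{y-z}}\,dz,\qquad
J(y)=\int_{y_*}^y\frac{(\nu_++\nu_-)'}{\sqrt{y-z}}\,dz .
\end{equation}
By Abel inversion, $S$ determines $\nu_+^{-1}+\nu_-^{-1}$. This determines the first term of $T$, so $T$ determines $J'$.

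It also determines the width of the well, and hence the leading term $A-y_*\sim c\,(t-t_*)^{2r}$ at the minimum. As $y\to y_*$, $J$ tends to $2\pi\sqrt c$ if $r=1$ and to $0$ if $r>1$. So $J$ itself is determined. A second Abel inversion, with $\nu_\pm(y_*)=0$, gives $\nu_++\nu_-$.

The sum and the product of $\nu_+$ and $\nu_-$ are therefore the same for the two matched wells, and
\[
(\tilde\nu_+-\nu_+)(\tilde\nu_+-\nu_-)=0\quad\mbox{on }Y .
\]
By analyticity one factor vanishes identically. Integrating from the minima, we find $\tilde A(\tilde t_*+s)=A(t_*\pm s)$ for small $s>0$ and one fixed sign. Both sides are real-analytic, so this holds for all $s$. This proves Theorem~\ref{T1}(b).

\subsection{Solitonic fields and the polarity effect}

We now prove Corollary~\ref{C}. The zero field is an analytic pulse. By Theorem~\ref{T1}, a pulse whose spectrum vanishes on a set of positive measure is therefore zero, which is part (a). In particular a solitonic field can suppress production only on a null set of momenta.

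For part (b), recall from Sec.~\ref{scat} that $E(-t)$ has the spectrum of $E(t)$ reflected about $k=0$, that is, about $p=\frac12\int E\,dt$. A field even about some instant therefore has a symmetric spectrum. Conversely, if the spectrum is symmetric, Theorem~\ref{T1} gives $E(-t)=E(t-t_0)$ or $E(-t)=-E(t_0-t)$. The first relation says that $E$ is even about $-t_0/2$. The second says that $E(t+t_0)=-E(t)$, which forces a decaying field to vanish. This proves (b).

A nonzero pulse that is odd about one instant cannot be even about any instant. The polarity effect seen for the field (iv) therefore occurs for every nonzero analytic pulse that is odd in time, at any strength and duration.

The hypothesis in Corollary~\ref{C}(b) is needed. By Eq.~(\ref{swap}), a train of three identical blocks, each with an even field, has a symmetric spectrum even when its two gaps are unequal.

\section{Discussion and Conclusion}

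We have shown that the pair spectrum, although it contains no phase, determines the electric pulse up to the obvious symmetries whenever the pulse has a net impulse or is analytic. The reason is that the longitudinal and transverse momenta supply two spectral parameters for one unknown function. Analyticity in both parameters reduces the missing phase to a rational function. With a net impulse the initial and final frequencies are independent, and rationality alone fixes the potential. Without one, it fixes almost all bound states at large momentum, and these fix an analytic potential.

The results answer the uniqueness question raised by the tomography proposal of Ref.~\cite{Heb} for these two classes. They also show that the ambiguity feared there is real for pulse trains of zero impulse, where different fields cannot be told apart by their spectra at any strength. By Theorem~\ref{T1}(a), superposing any pulse with a nonzero impulse, however small, makes the total field unique up to translation. The ambiguity under time reversal then disappears as well.

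Several issues remain. First, we have proved uniqueness but not stability. The proofs continue exact data analytically and give no error estimate for a measured spectrum. Second, we have not classified all non-analytic pulses of zero impulse that share a spectrum. Our examples contain repeated blocks separated by field-free gaps, and we do not know whether every example does. Third, the dependence on transverse momentum and the exponential decay are both used in the proofs. The purely longitudinal spectrum and fields with power-law tails are thus left open, as are rotating fields, spatial inhomogeneity and back-reaction.

\end{document}
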